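\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathrm{Var}}

\title{Copy number variation in a diploid population:\\
uniform convergence and the exact condition on the initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bi-parental Moran model of size $N$, let $X^N_t$ be the empirical distribution of the number of genetic elements per individual, and let $Z^N_t$ be its mean. Assuming bounded third moments, Pfaffelhuber and Wakolbinger proved that $Z^N$ converges to Feller's branching diffusion $Z$ and that $X^N$ converges in measure to $\Poi(Z)$. We show that $X^N$ converges in the Skorokhod topology on every interval $[\varepsilon,\infty)$, which answers their question. The distance between $X^N$ and $\Poi(Z^N)$ is at most $N^{-1/2+o(1)}$, locally uniformly in positive times, and a central limit theorem shows that the exponent is optimal. The moment assumption is replaced by a condition that is necessary and sufficient: initially, each individual carries $o(N)$ elements. When this condition fails, we identify the limit as a diffusion with an explicit random starting point. The results extend to all non-degenerate mixed binomial inheritance rules, to gain and loss of elements and, except for the last result, to selection.
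\end{abstract}

\section{Introduction and main results}\label{intro}
The copy number of a transposable element changes on two time scales. Sexual reproduction redistributes the copies among individuals within a few generations, whereas their average number in a population of size $N$ changes over about $N$ generations. Pfaffelhuber and Wakolbinger \cite{PW} turned this picture into a limit theorem, and Adeosun and Pfaffelhuber \cite{AP} extended it to two further inheritance rules. Both papers control the fast variable only after averaging over time, and both need third moments. Our aim is to control it uniformly in time, and to find out exactly what is required of the initial state.

Each of $N$ individuals has a type $k\in\N_0$, its number of genetic elements (GEs). Fix $\mu,\nu,\beta\ge0$, $\alpha\in\R$ and a $[0,1]$-valued random variable $U^{(N)}$. For $N>2|\alpha|$ the population evolves as follows.
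\begin{itemize}
\item At rate $N^2/2$, a uniformly chosen individual is replaced by a child of two parents. The three individuals are drawn independently, and as a parent an individual of type $k$ has weight $(1-\alpha/N)^k$. Each parent draws its own copy of $U^{(N)}$ and transmits each of its GEs independently with that probability.
\item An individual of type $k$ gains a GE at rate $\mu+\nu k$ and loses one at rate $\beta k$.
\end{itemize}
We assume that, for some $[0,1]$-valued $U$ and some $\delta\in\R$,
\begin{equation}\label{assU}
\E[U]=\tfrac12,\quad q:=\E[U^2]<\tfrac12,\quad \E|U^{(N)}-U|=O(N^{-1}),\quad
\delta_N:=N\big(\E[U^{(N)}]-\tfrac12\big)\to\delta,
\end{equation}
and that $\alpha\ge0$ or $U\equiv\frac12$. The condition $q<\frac12$ only excludes $\{0,1\}$-valued $U$. The model of \cite{PW} is the case $U^{(N)}\equiv U\equiv\frac12$ and $\alpha=\beta=\mu=\nu=0$.

Let $X^N_t(k)$ be the frequency of type $k$ at time $t$, and put
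\[
Z^N_t:=\sum_k kX^N_t(k),\qquad K^N:=\max\{k:X^N_0(k)>0\}.
\]
To describe the limit, let $V\ge0$ be the solution with mean one and finite variance of
\begin{equation}\label{V}
V\overset{d}{=}U_1V_1+U_2V_2;
\end{equation}
see Lemma~\ref{l:fix}. In such equations, indexed variables are independent copies, and all variables on the right are independent. For $z\ge0$ define the mixed Poisson distribution
\[
\pi_z:=\E[\Poi(zV)].
\]
It has mean $z$ and variance $v(z):=z+\kappa z^2$, where $\kappa:=\Var(V)=(4q-1)/(2-4q)$. For $U\equiv\frac12$ we have $\pi_z=\Poi(z)$ and $v(z)=z$. The slow variable will follow
\begin{equation}\label{SDE}
dZ_t=b(Z_t)\,dt+\sqrt{v(Z_t)}\,dW_t,\qquad b(z):=\mu+(\nu-\beta+\delta)z-\tfrac\alpha2v(z).
\end{equation}
For a signed measure $y$ on $\N_0$ and $p\in\N_0$ we write
\[
\langle y,f\rangle:=\sum_ky_kf(k),\qquad \|y\|_p:=\sum_k(1+k)^p|y_k|.
\]
Let $\mathcal P_p$ be the set of probability measures on $\N_0$ with finite $p$th moment, metrized by $\|\cdot\|_p$. Spaces $\mathcal D$ of c\`adl\`ag paths carry the Skorokhod topology, $\Rightarrow$ denotes convergence in distribution as $N\to\infty$, and
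\[
t_N:=(\log N)^2/N .
\]

\begin{theorem}\label{T1}
Assume that $Z^N_0\Rightarrow Z_0$, and let $Z$ solve \eqref{SDE} with initial value $Z_0$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $K^N/N\to0$ in probability;
\item[(ii)] $Z^N\Rightarrow Z$ in $\mathcal D([0,\infty),\R_+)$.
\end{enumerate}
If they hold, then for all $p\in\N_0$ and $T,\eta>0$,
\begin{equation}\label{rate}
N^{1/2-\eta}\sup_{t_N\le t\le T}\|X^N_t-\pi_{Z^N_t}\|_p\to0\quad\text{in probability}.
\end{equation}
In particular, $(Z^N,X^N)\Rightarrow(Z,\pi_Z)$ in $\mathcal D([0,\infty),\R_+)\times\mathcal D([\varepsilon,\infty),\mathcal P_p)$ for all $\varepsilon>0$.
\end{theorem}

The second result describes what happens when (i) fails. Let $\PP(\Gamma=j)=\frac13(\frac23)^j$ for $j\in\N_0$, and let $Y\ge0$ be the solution with mean one and finite variance of
\begin{equation}\label{Y}
Y\overset{d}{=}\sum_{j=1}^\Gamma U_jY_j .
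\end{equation}
For $U\equiv\frac12$, the variable $Y$ vanishes with probability $\frac12$ and is otherwise exponential with mean~$2$.

\begin{theorem}\label{T2}
Let $\alpha=0$. Let the initial types $k^N_1\ge\dots\ge k^N_N$ be deterministic, with $Z^N_0\to z$ and $k^N_i/N\to a_i$ for every $i$. Then $(Z^N,X^N)\Rightarrow(Z,\pi_Z)$ in $\mathcal D([\varepsilon,\infty),\R_+\times\mathcal P_p)$ for all $\varepsilon>0$ and $p\in\N_0$, where $Z$ solves \eqref{SDE} with
\begin{equation}\label{Z0}
Z_0=z-\sum_{i\ge1}a_i+\sum_{i\ge1}a_iY_i .
\end{equation}
\end{theorem}

Every sequence of initial states with bounded means has a subsequence of this kind, so for $\alpha=0$ this identifies all limit points.

The third result gives the fluctuations around $\pi_{Z^N}$. Write $\nabla f(k):=f(k+1)-f(k)$ and $\pi'_z:=\frac d{dz}\pi_z$. For $f:\N_0\to\R$ with bounded $\nabla^2f$, put
\begin{equation}\label{Az}
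f^z(k):=f(k)-\langle\pi_z,f\rangle-(k-z)\langle\pi_z',f\rangle,\qquad A_zf(k):=2\,\E[f(J+J')],
\end{equation}
where, given $(U_1,U_2,V)$, the variables $J\sim\Bin(k,U_1)$ and $J'\sim\Poi(zU_2V)$ are independent.

\begin{theorem}\label{T3}
Assume $Z^N_0\Rightarrow Z_0$ and (i). Let $t>0$, and let $\nabla^2f$ be bounded. Then
\[
\Big(Z^N_t,\ \sqrt N\,\langle X^N_t-\pi_{Z^N_t},f\rangle\Big)\Rightarrow\big(Z_t,\ \sigma_f(Z_t)\,\xi\big),
\qquad
\sigma_f^2(z):=\int_0^\infty\Var_{\pi_z}\big(e^{u(A_z-1)/2}f^z\big)\,du,
\]
where $\xi$ is standard normal and independent of $Z$. The integral is finite, and it is positive if $z>0$ and $f$ is not affine. For $U\equiv\frac12$,
\begin{equation}\label{sigma}
\sigma_f^2(z)=\sum_{n\ge2}\frac{z^n\,\langle\Poi(z),\nabla^nf\rangle^2}{n!\,(1-2^{1-n})}.
\end{equation}
\end{theorem}

Thus, unless $Z\equiv0$, statement \eqref{rate} is false for $\eta=0$, even for $p=0$. Theorem~\ref{T1} is proved in Section~\ref{S3}, and Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{S4}.

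\section{Perspectives and background}

\begin{remark}[Earlier results]
The main theorem of \cite{PW} assumes that $Z^N_0\to z>0$ and $\sup_N\E[\sum_kk^3X^N_0(k)]<\infty$. It gives (ii) together with convergence of the occupation measures of $X^N$. Section~2 of that paper leaves three matters open: Skorokhod convergence of $X^N$ on $[\varepsilon,\infty)$, a weakening of the moment assumption to uniformly integrable second moments, and the limit in the presence of gain, loss and selection. Theorem~\ref{T1} gives the limit theorem with all three improvements.

The closest later work is \cite{AP}, which keeps the moment assumption and the mode of convergence. It treats $\alpha=\beta=\mu=\nu=0$ with two inheritance rules. One is $U^{(N)}\equiv\frac12+\delta_N/N$. In the other, a parent of type $k$ transmits a number of GEs that is uniform on $\{0,\dots,k\}$; in our terms, $U^{(N)}=U$ is uniform on $[0,1]$. Then $V$ is gamma distributed with shape $2$, $\pi_z$ is negative binomial, and $v(z)=z(z+2)/2$. (The preprint \cite{AP} also identifies the infinitesimal variance of $Z$ with the variance of $\pi_z$, but states it without the factor $\frac12$.)
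\end{remark}

\begin{remark}[Attraction to the curve of equilibria]
Katzenberger \cite{Katz} obtains path convergence for finite-dimensional systems that a large drift forces onto a manifold. As explained in \cite{PW}, the obstacle to such a result here is the lack of an estimate for the strength of the attraction. Lemma~\ref{l:contr} supplies one, in a weighted $L^2$-norm of generating functions on a complex disc.

Contraction in norms that divide a transform by a power of its argument is a known device, both in kinetic theory \cite{GTW,MT} and for distributional fixed point equations \cite{BG}. For $U\equiv\frac12$, the deterministic fast dynamics is the mean-field binomial reshuffling model, whose convergence to the Poisson law is studied in \cite{CM,CG}. Our task is to control the finite population over order $N$ relaxation times, during which the equilibrium moves randomly. A Hilbert norm is suited to this, because its even powers are Lyapunov functions for the jump process. The moments needed along the way are created by the dynamics, through an inequality of the kind that kinetic theory names after Povzner (Lemma~\ref{l:mom}).
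\end{remark}

\begin{remark}[The initial state]
Bounded third moments force $K^N$ to be at most of order $N^{1/3}$. Condition (i) is much weaker. It holds, for example, if the initial types are sampled independently from any fixed law with finite mean.

Here is the intuition for Theorem~\ref{T2}. An individual with $aN$ GEs dies at rate $N/2$ and has children at rate about $N$. It thus has $\Gamma$ children, each with about $UaN$ GEs, and this leads to \eqref{Y}. For $U\equiv\frac12$, the law of $Y$ was found by Coron and Le Jan \cite{CLJ} as the asymptotic genetic weight of an ancestor in the bi-parental Moran model. They also prove that the weights of finitely many ancestors are asymptotically independent, and they note equation \eqref{chi} for that case. Our proof builds an approximate martingale from this equation.
\end{remark}

\begin{remark}[The selection coefficient]
For $U^{(N)}\equiv\frac12$, equation \eqref{SDE} reads
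\[
dZ=\big(\mu+(\nu-\beta-\tfrac\alpha2)Z\big)dt+\sqrt Z\,dW .
\]
This is the limit conjectured in the arXiv version of \cite{PW}, except that $\alpha$ there has to be replaced by $\alpha/2$. The reason is that selection lowers the expected type of a child by about $\alpha Z/N$, while each individual is replaced at rate $N/2$.
\end{remark}

\begin{remark}[Dispersion]
Take $U\equiv\frac12$ and $f(k)=k^2$ in Theorem~\ref{T3}. The difference between the variance and the mean of $X^N_t$, multiplied by $\sqrt N$, is then asymptotically mixed normal with variance $4Z_t^2$. For $N$ independent Poisson variables with mean $z$, the corresponding variance is $2z^2$.
\end{remark}

\begin{remark}[Limitations]
We prove Theorem~\ref{T2} only without selection, which would act at leading order on individuals with order $N$ GEs. We also leave out the case $\alpha<0<\kappa$, in which the drift in \eqref{SDE} grows quadratically.
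\end{remark}

\section{Proof of Theorem~\ref{T1}}\label{S3}
We stop the process when its mean exceeds a level $L$; this is the only localization we need. Section~\ref{ss:31} sets up the notation. In Section~\ref{ss:32} we estimate the generator and show that all moments are bounded from time $t_N/2$ on, whatever the initial state. In Section~\ref{ss:33} we prove \eqref{rate} for the stopped process, again for arbitrary initial states. Condition (i) is used in Section~\ref{ss:34} to show that $Z^N$ hardly moves before time $t_N$, which leads to (ii). Section~\ref{ss:35} proves the converse and concludes.

\subsection{Notation and basics}\label{ss:31}

\begin{definition}[Moments, reproduction maps, generator]
For a probability measure $x$ on $\N_0$, let $\rho_1(x)$ be its mean, $\Var(x)$ its variance, and $M_p=M_p(x):=\|x\|_p$. Let $e_k$ be the unit mass at $k$. For a signed measure $y$ put
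\[
\Theta y:=\sum_ky_k\,\E[\Bin(k,U)],
\]
and define $\Theta_N$ in the same way with $U^{(N)}$. The state space $E_N$ of $X^N$ consists of the probability measures with weights in $N^{-1}\N_0$. With $*$ denoting convolution, set
\[
w_k:=(1-\alpha/N)^k,\qquad \hat x_k:=\frac{w_kx_k}{\langle x,w\rangle},\qquad
R_Nx:=\Theta_N\hat x*\Theta_N\hat x,\qquad Rx:=\Theta x*\Theta x .
\]
The process $X^N$ jumps from $x$ to $x+(e_m-e_n)/N$ at rate
\[
r_{nm}=r_{nm}(x):=\tfrac{N^2}2x_n(R_Nx)_m+Nx_n\big((\mu+\nu n)\mathbf 1_{m=n+1}+\beta n\mathbf 1_{m=n-1}\big).
\]
Its generator is $G^NH=\sum_{n,m}r_{nm}\Delta_{nm}H$, where $\Delta_{nm}H(x):=H(x+(e_m-e_n)/N)-H(x)$.
\end{definition}

The process does not explode: reproduction events occur at a constant rate, and between them the total number of GEs is a linear birth and death process with immigration. For $L\ge1$ put
\[
E_{N,L}:=\{x\in E_N:\rho_1(x)\le L\},\qquad \tau=\tau^N_L:=\inf\{t\ge0:Z^N_t>L\}.
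\]
Each $x\in E_{N,L}$ is supported in $[0,NL]$. So $E_{N,L}$ is finite, only finitely many states can be reached from it in one jump, and Dynkin's formula up to time $\tau$ holds for every function.

Throughout, $N$ is sufficiently large. The constants $c,C\in(0,\infty)$, and those implicit in $O(\cdot)$, may depend on the model, on $L$ and on fixed quantities such as $p$ and $T$. They never depend on $N$, on the current state or on the initial distribution.

Equations \eqref{V} and \eqref{Y} describe fixed points of smoothing transforms \cite{DL}. The next lemma is standard, and we recall the contraction argument of \cite{Ros}.

\begin{lemma}\label{l:fix}
Let $\Gamma$ be any $\N_0$-valued random variable with mean $2$ and with all moments finite. Then \eqref{Y} has exactly one solution among the laws on $\R_+$ with mean one and finite variance. All moments of this solution are finite.
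\end{lemma}

\begin{proof}
These laws form a complete space under the quadratic Wasserstein distance, and the right-hand side of \eqref{Y} maps this space into itself. If $(Y_j,Y'_j)$ are independent copies of a coupling of two such laws, then
$\E[(\sum_{j\le\Gamma}U_j(Y_j-Y'_j))^2]=2q\,\E[(Y_1-Y_1')^2]$.
As $2q<1$, the map is a strict contraction. Let $m_{p,n}$ be the $p$th moment of its $n$th iterate, started from the constant $1$. Expanding the $p$th power gives, for $p\ge2$,
\[
m_{p,n+1}\le2\E[U^p]\,m_{p,n}+\E[\Gamma^p]\,m_{p-1,n}^p .
\]
Since $2\E[U^p]<1$, induction on $p$ yields $\sup_nm_{p,n}<\infty$. Fatou's lemma concludes the proof.
\end{proof}

\begin{remark}[Elementary properties]
Thinning cannot increase a type, and $1+k+l\le(1+k)(1+l)$. Hence
\begin{equation}\label{alg}
\|\Theta y\|_p\le\|y\|_p,\qquad\|\Theta_Ny\|_p\le\|y\|_p,\qquad\|y*y'\|_p\le\|y\|_p\|y'\|_p .
\end{equation}
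Jensen's inequality gives $M_pM_{p'}\le M_{p+p'}$. We have $\rho_1(Rx)=\rho_1(x)$. Since $\Theta\pi_z=\E[\Poi(zUV)]$, equation \eqref{V} gives $R\pi_z=\pi_z$. Because $V$ has all moments, $z\mapsto\pi_z$ is smooth in each norm $\|\cdot\|_p$, with $j$th derivative $\E[V^j(e_1-e_0)^{*j}*\Poi(zV)]$. In particular, for $z,z'\in[0,L]$,
\begin{equation}\label{smooth}
\|\pi_z\|_p\le C,\quad\|\pi_{z'}-\pi_z\|_p\le C|z'-z|,\quad
\|\pi_{z'}-\pi_z-(z'-z)\pi'_z\|_p\le C|z'-z|^2 .
\end{equation}
\end{remark}

\begin{lemma}[Lyapunov functions]\label{l:lyap}
Let $H,g:E_N\to\R_+$ satisfy $G^NH\le N(g-cH)$ on $E_{N,L}$. Let $0\le s\le t$ and $\lambda>0$, and put $\bar g:=\sup_{u\ge s}\E[g(X^N_u);u<\tau]$. Then
\begin{gather}
\E[H(X^N_t);t<\tau]\le e^{-cN(t-s)}\,\E[H(X^N_s);s<\tau]+\bar g/c,\label{lyap1}\\
\lambda\,\PP\big(H(X^N_u)\ge\lambda\text{ for some }u\in[s,t]\cap[0,\tau)\big)\le\E[H(X^N_s);s<\tau]+Nt\bar g .\label{lyap2}
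\end{gather}
\end{lemma}

\begin{proof}
Work on the event $\{s<\tau\}$. For \eqref{lyap1}, apply Dynkin's formula to $e^{cNu}H(X^N_u)$ between $s$ and $t\wedge\tau$, and drop the non-negative contribution of $\{\tau\le t\}$ to the terminal value. For \eqref{lyap2}, apply it to $H(X^N_u)$, stopped in addition when $H\ge\lambda$ for the first time after $s$, and use $G^NH\le Ng$.
\end{proof}

\subsection{The generator and the creation of moments}\label{ss:32}
The drift of $Z^N$ and the rate of its predictable quadratic variation are
\[
b_N(x):=N^{-1}\sum_{n,m}r_{nm}(m-n),\qquad v_N(x):=N^{-2}\sum_{n,m}r_{nm}(m-n)^2 .
\]

\begin{lemma}\label{l:gen}
Let $x\in E_{N,L}$ and $p\in\N_0$.

\noindent a) We have
\begin{gather}
\sum_{n,m}r_{nm}(1+m+n)^p\le CN^2M_p,\label{jumps}\\
b_N(x)=\mu+(\nu-\beta+\delta_N)\rho_1(x)-\tfrac\alpha2\Var(x)+O(M_3/N),\label{bN}\\
|b_N(x)|+v_N(x)\le CM_2 .\label{crude}
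\end{gather}
b) Uniformly over Hilbert space valued functions $f$ with $|f(k)|\le(1+k)^2$,
\begin{equation}\label{lin}
N^{-1}\sum_{n,m}r_{nm}\big(f(m)-f(n)\big)=\tfrac N2\langle Rx-x,f\rangle+O(M_5).
\end{equation}
c) Let $z\in[0,L]$ and suppose that $d:=\|x-\pi_z\|_9\le1$. Uniformly over real $f$ with $|f(k)|\le(1+k)^2$,
\begin{equation}\label{quad}
N^{-2}\sum_{n,m}r_{nm}\big(f(m)-f(n)\big)^2=\Var_{\pi_z}(f)+O(d+N^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
a) For $k\le NL$ we have $c\le w_k\le C$ and $w_k=1-\alpha k/N+O(k^2/N^2)$. Therefore
\begin{equation}\label{hat}
\hat x_k\le C_0x_k,\qquad
\hat x_k=x_k\Big(1-\frac{\alpha(k-\rho_1(x))}N+O\Big(\frac{k^2+M_2}{N^2}\Big)\Big),
\end{equation}
where $C_0$ depends only on $\alpha$ and $L$. The type of a child is at most the sum of its parents' types, so $M_p(R_Nx)\le CM_p(x)$. Gains and losses at type $n$ occur at total rate at most $CN^2x_n$, because $n\le NL$. This gives \eqref{jumps}. Next,
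\[
b_N(x)=\tfrac N2\big((1+2\delta_N/N)\rho_1(\hat x)-\rho_1(x)\big)+\mu+(\nu-\beta)\rho_1(x),
\]
and $\rho_1(\hat x)=\rho_1(x)-\alpha\Var(x)/N+O(M_3/N^2)$ by \eqref{hat}. This proves \eqref{bN}. Now \eqref{crude} follows from \eqref{jumps}, \eqref{bN} and $M_3\le CNM_2$.

b) By \eqref{hat} and $M_2\le CN$ we have $|\hat x_k-x_k|\le C(1+k)x_k/N$. Coupling $k$ Bernoulli trials gives $\|\Bin(k,u)-\Bin(k,u')\|_p\le2k(1+k)^p|u-u'|$. With \eqref{assU} and \eqref{alg} we get $\|\Theta_N\hat x-\Theta x\|_p\le CM_{p+1}/N$, and hence
\begin{equation}\label{RN}
\|R_Nx-Rx\|_p\le CM_pM_{p+1}/N\le CM_{2p+1}/N .
\end{equation}
Reproduction contributes $\frac N2\langle R_Nx-x,f\rangle$ to the left-hand side of \eqref{lin}, and gains and losses contribute $O(M_3)$. So \eqref{lin} follows from \eqref{RN} with $p=2$.

c) Here $M_9\le C$. By \eqref{alg}, \eqref{RN} and $R\pi_z=\pi_z$, we have $\|R_Nx-\pi_z\|_4\le C(d+N^{-1})$. Gains and losses contribute $O(M_5/N)$ to the left-hand side of \eqref{quad}. Reproduction contributes $\frac12\sum_{n,m}x_n(R_Nx)_m(f(m)-f(n))^2$. Replacing both $x$ and $R_Nx$ by $\pi_z$ changes this by $O(d+N^{-1})$ and turns it into $\Var_{\pi_z}(f)$.
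\end{proof}

\begin{lemma}\label{l:mom}
There is $p_0\ge2$, depending on $L$, such that for each integer $p\ge p_0$,
\[
G^NM_p\le N(C-cM_p)\quad\text{on }E_{N,L}.
\]
\end{lemma}

\begin{proof}
If $\alpha\ge0$, then $w_k$ is non-increasing in $k$, so $M_p(\hat x)\le M_p(x)$; in this case put $C_1:=1$. If $\alpha<0$, then $U\equiv\frac12$, and we put $C_1:=C_0$. In both cases $M_p(\hat x)\le C_1M_p(x)$, and $\gamma:=2C_1\E[U^p]<1$ for all large $p$. Fix such a $p\ge2$. Since $M_1\le1+L$, H\"older's inequality gives
\begin{equation}\label{holder}
M_i\le CM_p^{(i-1)/(p-1)},\qquad1\le i\le p .
\end{equation}

Let $J,J'$ be independent with law $\Theta_N\hat x$, and expand $M_p(R_Nx)=\E[(1+J+J')^p]$. The $p$th factorial moment of $J$ is $\E[(U^{(N)})^p]$ times that of $\hat x$. Hence
\[
\E[J^p]+\E[(J')^p]\le(\gamma+C/N)M_p+CM_{p-1}.
\]
Every other term of the expansion is at most $CM_iM_j$ with $0\le i,j\le p-1$ and $i+j\le p$. By \eqref{holder} and $M_0=1$, all such products, including $M_{p-1}$, are at most $CM_p^{(p-2)/(p-1)}$.

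Losses decrease $M_p$. Gains contribute $\sum_nx_n(\mu+\nu n)((2+n)^p-(1+n)^p)\le CM_p$ to $G^NM_p$. Altogether,
\[
G^NM_p\le\tfrac N2\Big(-(1-\gamma-C/N)M_p+CM_p^{(p-2)/(p-1)}\Big),
\]
and Young's inequality gives the claim.
\end{proof}

\begin{corollary}[Moment bounds]\label{c:mom}
Let $p\in\N_0$ and $T>0$.

\noindent a) For arbitrary initial distributions,
\begin{gather}
\sup_{t\ge t_N/2}\E[M_p(X^N_t);t<\tau]\le C,\label{mom1}\\
\PP\big(M_p(X^N_t)\ge N^2\text{ for some }t\in[t_N,T]\cap[0,\tau)\big)\to0 .\label{mom2}
\end{gather}
b) If (i) holds, then $\E\int_0^{t_N\wedge\tau}M_2(X^N_t)\,dt\to0$.
\end{corollary}

\begin{proof}
Since $M_p$ increases with $p$, we may take $p\ge p_0$. On $\{\tau>0\}$ we have $K^N\le NL$ and $M_p(X^N_0)\le(1+L)(1+K^N)^{p-1}$. On this event, Lemma~\ref{l:mom} and \eqref{lyap1} give
\begin{equation}\label{decay}
\E[M_p(X^N_t)\mathbf 1_{t<\tau}\mid X^N_0]\le C+C(1+K^N)^{p-1}e^{-cNt}.
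\end{equation}
As $e^{-cNt_N/2}$ decays faster than any power of $N$, this proves \eqref{mom1}. Then \eqref{mom2} follows from \eqref{lyap2} with $s=t_N$.

By \eqref{holder}, Jensen's inequality and \eqref{decay}, with a smaller $c$,
\[
\E[M_2(X^N_t)\mathbf 1_{t<\tau}\mid X^N_0]\le C+C(1+K^N)e^{-cNt}\quad\text{on }\{\tau>0\}.
\]
So the expectation in b) is at most $Ct_N+C\,\E[(K^N/N)\wedge L]$, which tends to $0$ under (i).
\end{proof}

\subsection{Uniform attraction to the equilibria}\label{ss:33}
The central estimate of the paper is the following.

\begin{proposition}\label{P:unif}
For arbitrary initial distributions, all $L\ge1$, $p\in\N_0$ and $T,\eta>0$,
\[
\PP\Big(\|X^N_t-\pi_{Z^N_t}\|_p>N^{\eta-1/2}\text{ for some }t\in[t_N,T]\cap[0,\tau)\Big)\to0 .
\]
\end{proposition}

We first construct a norm in which $R$ contracts. Let $\mathbb D:=\{s\in\mathbb C:|1-s|\le1\}$, with normalized area measure $d^2s$. We regard the space $\cH:=L^2(\mathbb D,|s|^{-5}d^2s)$ of complex-valued functions as a real Hilbert space. It contains $s\mapsto s^2$. Put
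\[
\psi_s(y):=\sum_ky_k(1-s)^k,\qquad F(x)(s):=\psi_s\big(x-\pi_{\rho_1(x)}\big),\qquad s\in\mathbb D .
\]
With $g_k(s):=(1-s)^k-1+ks$ and $h_z(s):=\E[e^{-szV}]-1+sz$, we have
\begin{equation}\label{Fdec}
F(x)=\sum_kx_kg_k-h_{\rho_1(x)} .
\end{equation}
The set $\mathbb D$ is convex, contains $0$ and lies in $\{\mathrm{Re}\,s\ge0\}$. So Taylor's formula gives $|g_k(s)|\le k^2|s|^2$. Moreover, $h_z$ and $\partial_zh_z$ vanish at $z=0$, and
\begin{equation}\label{h2}
|\partial_z^2h_z(s)|\le\E[V^2]\,|s|^2\qquad\text{for all }z\ge0 .
\end{equation}
In particular, $\|F(x)\|_\cH\le CM_2(x)$.

\begin{lemma}[Contraction]\label{l:contr}
Let $\theta:=2\E[U^{3/2}]$. Then $\theta<1$, and for $x\in\mathcal P_2$ and $y:=x-\pi_{\rho_1(x)}$,
\[
\|F(Rx)\|_\cH\le\theta\|F(x)\|_\cH,\qquad\sum_k\frac{y_k^2}{k+1}\le32\,\|F(x)\|_\cH^2 .
\]
\end{lemma}

\begin{proof}
Since $q<\frac12$, we have $\PP(0<U<1)>0$, and so $\theta<2\E[U]=1$. Let $z=\rho_1(x)$. We have $\psi_s(Rx)=(\E[\psi_{Us}(x)])^2$, $R\pi_z=\pi_z$ and $\rho_1(Rx)=z$. Generating functions of probability measures are bounded by $1$ on $\mathbb D$. Hence
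\[
|F(Rx)(s)|=\big|(\E[\psi_{Us}(x)])^2-(\E[\psi_{Us}(\pi_z)])^2\big|\le2\,\E|F(x)(Us)| .
\]
For $0<u\le1$ we have $u\mathbb D\subset\mathbb D$, so
\[
\int_{\mathbb D}|F(x)(us)|^2|s|^{-5}d^2s=u^3\int_{u\mathbb D}|F(x)(s)|^2|s|^{-5}d^2s\le u^3\|F(x)\|_\cH^2 .
\]
The resulting bound also holds for $u=0$, since $F(x)(0)=0$. Minkowski's inequality now gives the first claim. The second holds because $|s|\le2$ on $\mathbb D$, and because the functions $(1-s)^k$ are orthogonal in $L^2(\mathbb D,d^2s)$ with squared norms $1/(k+1)$.
\end{proof}

\begin{lemma}\label{l:H}
For $j\in\N$, the function $H_j:=N^j\|F\|_\cH^{2j}$ satisfies $G^NH_j\le N(CM_{10j}-cH_j)$ on $E_{N,L}$.
\end{lemma}

\begin{proof}
Fix $x\in E_{N,L}$, and let $z=\rho_1(x)$ and $f(k):=g_k-k\,\partial_zh_z$. Then $\|f(k)\|_\cH\le C(1+k)^2$. By \eqref{Fdec} and \eqref{h2}, we have in $\cH$
\[
\Delta_{nm}F(x)=N^{-1}\big(f(m)-f(n)\big)+O\big((m-n)^2/N^2\big).
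\]
In particular, $\|\Delta_{nm}F\|_\cH\le C(1+m+n)^2/N$. As $R$ preserves the mean, $\langle Rx-x,f\rangle=F(Rx)-F(x)$. Thus \eqref{lin} and \eqref{jumps} give, for $i\in\N$,
\begin{align*}
\sum_{n,m}r_{nm}\Delta_{nm}F&=\tfrac N2\big(F(Rx)-F(x)\big)+O(M_5),\\
\sum_{n,m}r_{nm}\|\Delta_{nm}F\|_\cH^{2i}&\le CN^{2-2i}M_{4i}.
\end{align*}
In any real Hilbert space,
\[
\|a+a'\|^{2j}-\|a\|^{2j}\le2j\|a\|^{2j-2}(a,a')+C\big(\|a\|^{2j-2}\|a'\|^2+\|a'\|^{2j}\big).
\]
We use this with $a=F(x)$ and $a'=\Delta_{nm}F(x)$. By Lemma~\ref{l:contr},
\[
\big(F(x),F(Rx)-F(x)\big)_\cH\le-(1-\theta)\|F(x)\|_\cH^2 .
\]
Writing $u:=\sqrt N\|F(x)\|_\cH$, we obtain
\[
G^NH_j(x)\le-j(1-\theta)Nu^{2j}+C\big(N^{1/2}M_5u^{2j-1}+NM_4u^{2j-2}+N^{2-j}M_{4j}\big).
\]
Each power of $N$ in the bracket is at most $N$. The claim follows from Young's inequality, since $M_5^{2j}$, $M_4^j$ and $M_{4j}$ are all at most $M_{10j}$.
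\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:unif}]
We have $H_j\le CN^jM_{4j}$. So Lemma~\ref{l:H}, \eqref{mom1} and \eqref{lyap1}, applied between the times $t_N/2$ and $t_N$, give
\[
\E[H_j(X^N_{t_N});t_N<\tau]\le CN^je^{-cNt_N/2}+C\le C .
\]
Let $\eta':=\eta/(p+3)$. By \eqref{lyap2},
\[
\PP\big(\|F(X^N_t)\|_\cH\ge N^{\eta'-1/2}\text{ for some }t\in[t_N,T]\cap[0,\tau)\big)\le CN^{1-2j\eta'},
\]
which tends to $0$ if we choose $j>1/(2\eta')$.

Choose an integer $p'\ge p+3/\eta'$. By the last display and \eqref{mom2}, the following holds with probability tending to one: for all $t\in[t_N,T]\cap[0,\tau)$, the state $x=X^N_t$ satisfies $\|F(x)\|_\cH\le N^{\eta'-1/2}$ and $M_{p'}(x)\le N^2$. For such $x$ let $y=x-\pi_{\rho_1(x)}$, and split the sum defining $\|y\|_p$ at $1+k=N^{\eta'}$. We bound the first part by the Cauchy--Schwarz inequality and Lemma~\ref{l:contr}, and the second by $\|y\|_{p'}$. This gives
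\[
\|y\|_p\le N^{(p+1)\eta'}\Big(\sum_k\frac{y_k^2}{k+1}\Big)^{1/2}+N^{-(p'-p)\eta'}\|y\|_{p'}
\le CN^{(p+2)\eta'-1/2}+CN^{-1},
\]
which is at most $N^{\eta-1/2}$ for large $N$.
\end{proof}

\subsection{Convergence of $Z^N$}\label{ss:34}

\begin{proposition}\label{P:Z}
In the setting of Theorem~\ref{T1}, (i) implies (ii).
\end{proposition}

\begin{proof}
Extend $b$ and $v$ to $(-\infty,0)$ by their values at $0$. Then $b$ is locally Lipschitz and $\sqrt v$ is locally H\"older continuous of order $\frac12$. Since $\alpha\kappa\ge0$, we also have $2zb(z)+v(z)\le C(1+z^2)$, which rules out explosion. By the Yamada--Watanabe theorem \cite{YW}, the martingale problem for \eqref{SDE} is well posed. Solutions started in $\R_+$ stay there, since $b(0)\ge0$ and $v(0)=0$.

We may assume that the $Z^N_0$ are uniformly bounded. Indeed, we can condition on $\{Z^N_0\le L_0\}$ for arbitrarily large continuity points $L_0$ of the law of $Z_0$, and this preserves (i).

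The process $Z^N-\int_0^\cdot b_N(X^N_t)\,dt$ is a locally square integrable martingale with predictable quadratic variation $\int_0^\cdot v_N(X^N_t)\,dt$. By the diffusion approximation theorem \cite[Theorem~7.4.1]{EK}, statement (ii) follows once we have shown, for all $L$ and $T$, that
\begin{gather}
\int_0^{T\wedge\tau}\Big(|b_N(X^N_t)-b(Z^N_t)|+|v_N(X^N_t)-v(Z^N_t)|\Big)dt\to0\quad\text{in probability},\label{EK1}\\
\E\Big[\sup_{t\le T\wedge\tau}|Z^N_t-Z^N_{t-}|^2\Big]\to0 .\label{EK2}
\end{gather}

By \eqref{crude}, the integrand in \eqref{EK1} is at most $CM_2(X^N_t)$. So the contribution of $[0,t_N]$ tends to $0$ by Corollary~\ref{c:mom}\,b). By Proposition~\ref{P:unif}, with probability tending to one we have $\|X^N_t-\pi_{Z^N_t}\|_9\le N^{-1/4}$ for all $t\in[t_N,T]\cap[0,\tau)$. At these times, \eqref{bN} and \eqref{quad} with $f(k)=k$ bound the integrand by $C(N^{-1/4}+|\delta_N-\delta|)$. This proves \eqref{EK1}.

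For the jumps up to time $t_N$, Corollary~\ref{c:mom}\,b) gives
\[
\E\sum_{t\le t_N\wedge\tau}|Z^N_t-Z^N_{t-}|^2=\E\int_0^{t_N\wedge\tau}v_N(X^N_t)\,dt\to0 .
\]
For the later jumps, \eqref{jumps} and \eqref{mom1} give
\[
\E\sum_{t_N<t\le T\wedge\tau}|Z^N_t-Z^N_{t-}|^4\le\frac C{N^2}\int_{t_N}^T\E[M_4(X^N_t);t<\tau]\,dt\to0 .
\]
Together, these two bounds imply \eqref{EK2}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{T1}}\label{ss:35}
Assume (ii). Then for each $T$,
\begin{equation}\label{cc}
\lim_{L\to\infty}\limsup_{N\to\infty}\PP(\tau^N_L\le T)=0 .
\end{equation}
So \eqref{rate} follows from Proposition~\ref{P:unif}, applied with $\eta/2$. Since $z\mapsto\pi_z$ is continuous in $\mathcal P_p$, statements (ii) and \eqref{rate} give the joint convergence.

It remains to deduce (i) from (ii). If (i) fails, there is $a>0$ with $\PP(K^N\ge aN)\ge a$ along a subsequence. By \eqref{cc} we can choose $L$ such that $\PP(\tau\le1)\le a/2$ for large $N$. Mark an individual of initial type $K^N$. The time $\tau'$ at which it is replaced is exponential with rate $N/2$, so $\PP(\tau'\le N^{-1/2})\to1$. By Markov's inequality, the probability that it loses more than half of its initial GEs before time $\tau'\wedge N^{-1/2}$ is at most $2\beta N^{-1/2}$.

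Given the past before $\tau'$, the type of the child replacing the marked individual has law $R_NX^N_{\tau'-}$. On $\{\tau'\le\tau\}$ this law has mean at most $C$. So the probability that $\tau'\le\tau$ and the child carries more than $aN/4$ GEs is $O(N^{-1})$.

Hence, along the subsequence and with probability at least $a/2-o(1)$, the process $Z^N$ has a jump of size at least $a/4$ in $[0,1]$. This contradicts (ii), because $Z$ is continuous. \qed

\section{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{S4}
Both proofs use a function that is almost a martingale on a time window of length $t_N$. The window is $[0,t_N]$ in Section~\ref{ss:41} and $[t-t_N,t]$ in Section~\ref{ss:42}.

\subsection{The initial layer}\label{ss:41}
Let $\chi(u):=\E[e^{-uY}]$ and $\bar\chi:=1-\chi$. Since $\E[s^\Gamma]=1/(3-2s)$, equation \eqref{Y} is equivalent to
\begin{equation}\label{chi}
1/\chi(u)=1+2\E[\bar\chi(uU)],\qquad u\ge0 .
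\end{equation}
For $U\equiv\frac12$ this is solved by $\chi(u)=\frac12+\frac12(1+2u)^{-1}$, which gives the law stated after \eqref{Y}. In general $\bar\chi(0)=0$, $\bar\chi'(0)=1$, $0\le\bar\chi'\le1$ and $|\bar\chi''|\le\E[Y^2]$. Fix $\lambda>0$ and put
\[
\Phi_N(x):=\prod_k\chi(\lambda k/N)^{Nx_k}\in(0,1].
\]

\begin{lemma}\label{l:Phi}
If $\alpha=0$, then $|G^N\Phi_N|\le C$ on $E_{N,L}$.
\end{lemma}

\begin{proof}
Replacing a type $n$ by a type $m$ multiplies $\Phi_N$ by $\chi(\lambda m/N)/\chi(\lambda n/N)$. For gains and losses this factor is $1+O(N^{-1})$, since $n\le NL$, and their total rate is $O(N)$. So they contribute $O(1)$.

Let $K$ have law $x$ and be independent of $(U,U^{(N)})$. Given these variables let $J\sim\Bin(K,U^{(N)})$, and let $J'$ be an independent copy of $J$. Reproduction contributes
\begin{equation}\label{repr}
\tfrac{N^2}2\,\Phi_N(x)\Big(\E\big[1/\chi(\lambda K/N)\big]\,\E\big[\chi(\lambda(J+J')/N)\big]-1\Big).
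\end{equation}
Put $\omega:=\E[\bar\chi(\lambda UK/N)]$, so that $0\le\omega\le\lambda L/N$. By \eqref{chi}, the first expectation in \eqref{repr} equals $1+2\omega$.

We have $|\bar\chi(u+u')-\bar\chi(u)-\bar\chi(u')|\le Cuu'$ and $\E[JJ']\le L^2$. So the second expectation equals $1-2\E[\bar\chi(\lambda J/N)]+O(N^{-2})$. Given $K$ and $U^{(N)}$, the variable $J$ has mean $U^{(N)}K$ and variance at most $K$. Taylor's formula, followed by \eqref{assU}, gives
\[
\E[\bar\chi(\lambda J/N)]=\E[\bar\chi(\lambda U^{(N)}K/N)]+O(N^{-2})=\omega+O(N^{-2}).
\]
Thus the bracket in \eqref{repr} is $(1+2\omega)(1-2\omega+O(N^{-2}))-1=O(N^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For $\alpha=0$ we have exactly $b_N=\mu+(\nu-\beta+\delta_N)\rho_1$. This is at most $C_2(1+\rho_1)$, with $C_2>0$ independent of $N$ and $L$. Hence $e^{-C_2(t\wedge\tau)}(1+Z^N_{t\wedge\tau})$ is a supermartingale, and
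\begin{equation}\label{cc2}
\limsup_{N\to\infty}\PP(\tau\le t_N)\le(1+z)/(1+L).
\end{equation}

Let $\ell(u):=u+\log\chi(u)$. Then $|\ell(u)|\le Cu^2$ on $[0,\lambda L]$, and
\begin{equation}\label{logPhi}
\log\Phi_N(x)=-\lambda\rho_1(x)+N\sum_kx_k\,\ell(\lambda k/N).
\end{equation}
In particular, $|\Phi_N(x)-e^{-\lambda\rho_1(x)}|\le CM_2(x)/N$ on $E_{N,L}$. For $L>z$, Lemma~\ref{l:Phi} gives
\[
\E[\Phi_N(X^N_{t_N\wedge\tau})]=\Phi_N(X^N_0)+O(t_N).
\]
We combine these facts with \eqref{mom1} and \eqref{cc2}. Letting first $N\to\infty$ and then $L\to\infty$, we find
\[
\E[\exp(-\lambda Z^N_{t_N})]-\Phi_N(X^N_0)\to0 .
\]

The initial types are ranked, so $k^N_i/N\le Z^N_0/i$ and $|\ell(\lambda k^N_i/N)|\le C/i^2$. By \eqref{logPhi} and dominated convergence,
\[
\log\Phi_N(X^N_0)\to-\lambda z+\sum_i\ell(\lambda a_i).
\]
Fatou's lemma gives $\sum_ia_i\le z$. So this limit equals $\log\E[e^{-\lambda Z_0}]$, with $Z_0$ as in \eqref{Z0}. As $\lambda$ was arbitrary, $Z^N_{t_N}\Rightarrow Z_0$.

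The largest type at time $t_N$ is at most $(NM_2(X^N_{t_N}))^{1/2}$. By \eqref{mom1} and \eqref{cc2}, this is $o(N)$ in probability. Therefore Theorem~\ref{T1} applies to $(X^N_{t_N+t})_{t\ge0}$ and gives convergence on $[\varepsilon/2,\infty)$. The limit is continuous and $t_N\to0$, so the time shift can be undone on $[\varepsilon,\infty)$.
\end{proof}

\subsection{Gaussian fluctuations}\label{ss:42}
The operator $A_z$ from \eqref{Az} is dual to the linearization of $R$ at $\pi_z$. Indeed, $\langle y,A_zg\rangle=2\langle\Theta y*\Theta\pi_z,g\rangle$, so that for $y=x-\pi_z$,
\begin{equation}\label{linR}
\langle Rx-x,g\rangle=\langle y,(A_z-1)g\rangle+\langle\Theta y*\Theta y,g\rangle .
\end{equation}

\begin{lemma}\label{l:A}
Let $\nabla^2f$ be bounded, and put $f^z_u:=e^{u(A_z-1)/2}f^z$. Then for $z\in[0,L]$ and $u\ge0$,
\begin{equation}\label{fu}
|f^z_u(k)|\le Ce^{-(1-2q)u/2}(1+k)^2 .
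\end{equation}
The function $\sigma_f^2$ is finite and continuous. It is positive on $(0,\infty)$ if $f$ is not affine, and it is given by \eqref{sigma} if $U\equiv\frac12$.
\end{lemma}

\begin{proof}
Let $\mathcal B_z$ be the space of functions $g$ with bounded $\nabla^2g$ and $\langle\pi_z,g\rangle=\langle\pi'_z,g\rangle=0$. The signed measure $\pi'_z$ has total mass $0$ and first moment $1$. So $g\mapsto g^z$ is a projection onto $\mathcal B_z$ whose kernel consists of the affine functions. Hence $\mathcal B_z$ is a Banach space under the norm $\|\nabla^2g\|_\infty$. Any $g\in\mathcal B_z$ differs by an affine function from some $\tilde g$ with $|\tilde g(k)|\le k^2\|\nabla^2g\|_\infty$. Since $g=\tilde g^z$, it follows that
\begin{equation}\label{Bz}
|g(k)|\le C(1+k)^2\|\nabla^2g\|_\infty,\qquad g\in\mathcal B_z .
\end{equation}

The identity $R\pi_z=\pi_z$ and its derivative in $z$ give $\langle\pi_z,A_zg\rangle=2\langle\pi_z,g\rangle$ and $\langle\pi'_z,A_zg\rangle=\langle\pi'_z,g\rangle$. Adding Bernoulli trials to $J$ in \eqref{Az} one at a time, we get
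\begin{equation}\label{nabla}
\nabla^nA_zg(k)=2\,\E[U_1^n\,\nabla^ng(J+J')].
\end{equation}
So $A_z$ maps $\mathcal B_z$ into itself with norm at most $2q$. With \eqref{Bz} this proves \eqref{fu}, and hence $\sigma_f^2<\infty$.

By \eqref{Bz} we also have $|A_z^jf^z(k)|\le C(1+k)^2$, uniformly in $j$. Using \eqref{smooth}, dominated convergence and induction on $j$, we see that $A_z^jf^z(k)$ is continuous in $z$. Dominated convergence then gives the continuity of $f^z_u(k)$ and of $\sigma_f^2$. If $z>0$, then $\pi_z$ has full support. If moreover $f$ is not affine, then $\Var_{\pi_z}(f^z_u)$ is positive at $u=0$ and continuous in $u$, so $\sigma_f^2(z)>0$.

Now let $U\equiv\frac12$. Then \eqref{nabla} gives $\langle\pi_z,\nabla^nA_zg\rangle=2^{1-n}\langle\pi_z,\nabla^ng\rangle$. Therefore
\[
\langle\pi_z,\nabla^nf^z_u\rangle=e^{-(1-2^{1-n})u/2}\langle\pi_z,\nabla^nf\rangle,\qquad n\ge2,
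\]
while $\langle\pi_z,\nabla f^z_u\rangle=\langle\pi'_z,f^z_u\rangle=0$. Parseval's identity for the Charlier polynomials (a special case of the Fock space isometry in \cite{LP}) states that
\[
\Var_{\Poi(z)}(g)=\sum_{n\ge1}\frac{z^n}{n!}\langle\Poi(z),\nabla^ng\rangle^2,\qquad g\in L^2(\Poi(z)).
\]
Taking $g=f^z_u$ and integrating over $u$ yields \eqref{sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $t':=t-t_N$, which exceeds $t_N$ for large $N$. We condition on the process up to time $t'$, work on $\{t'<\tau\}$, and write $z:=Z^N_{t'}$. Put
\[
\mathcal G:=\{x\in E_{N,L}:\|x-\pi_z\|_9\le N^{-2/5}\},\qquad\tau':=\inf\{s\ge t':X^N_s\notin\mathcal G\}.
\]
By \eqref{crude}, \eqref{mom1} and Doob's inequality,
\[
\E\Big[\sup_{t'\le s\le t}|Z^N_{s\wedge\tau}-Z^N_{t'\wedge\tau}|\Big]\le C\sqrt{t_N}=o(N^{-2/5}).
\]
Together with \eqref{smooth} and Proposition~\ref{P:unif} for $\eta=\frac1{20}$, this shows that
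\begin{equation}\label{stay}
\PP(\tau'\le t<\tau)\to0 .
\end{equation}

For $s\in[t',t]$ define
\[
S(s,x):=\sqrt N\,\langle x-\pi_z,f^z_{N(t-s)}\rangle,\qquad
\mathcal E(s,x):=\exp\Big(\mathrm iS(s,x)-\frac12\int_0^{N(t-s)}\Var_{\pi_z}(f^z_u)\,du\Big).
\]
Let $x\in\mathcal G$, so that $M_9(x)\le C$, and recall \eqref{fu}. By \eqref{lin} and \eqref{linR}, the term of $G^NS$ that is linear in $x-\pi_z$ cancels $\partial_sS$. Hence
\[
|(\partial_s+G^N)S|\le CN^{3/2}\|x-\pi_z\|_2^2+CN^{1/2}\le CN^{7/10}.
\]
By \eqref{quad} and \eqref{jumps},
\[
\sum_{n,m}r_{nm}(\Delta_{nm}S)^2=N\Var_{\pi_z}(f^z_{N(t-s)})+O(N^{3/5}),\qquad
\sum_{n,m}r_{nm}|\Delta_{nm}S|^3\le CN^{1/2}.
\]
Expanding $e^{\mathrm i\Delta_{nm}S}$ to second order and using $|\mathcal E|\le1$, we obtain $|(\partial_s+G^N)\mathcal E|\le CN^{7/10}$ on $\mathcal G$. Let $\varphi$ be continuous with $|\varphi|\le1$. Dynkin's formula gives
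\begin{equation}\label{dyn}
\E\Big[\varphi(z)\big(\mathcal E(t\wedge\tau',X^N_{t\wedge\tau'})-\mathcal E(t',X^N_{t'})\big);\,t'<\tau\Big]=O(N^{7/10}t_N)\to0 .
\end{equation}

We now evaluate both terms on the event $\{t<\tau\wedge\tau'\}$; all errors are uniform on this event. By \eqref{fu} and $Nt_N=(\log N)^2$,
\[
\mathcal E(t',X^N_{t'})=e^{-\sigma_f^2(z)/2}+o(1).
\]
Let $S_N:=\sqrt N\langle X^N_t-\pi_{Z^N_t},f\rangle$. The signed measure $X^N_t-\pi_{Z^N_t}$ annihilates affine functions. Also $\langle\pi'_z,f^z\rangle=0$ and $|Z^N_t-z|\le N^{-2/5}$. So by \eqref{smooth},
\[
S(t,X^N_t)=S_N+\sqrt N\langle\pi_{Z^N_t}-\pi_z,f^z\rangle=S_N+O(N^{-3/10}).
\]
Inserting both relations into \eqref{dyn} and using \eqref{stay}, we get
\[
\limsup_{N\to\infty}\Big|\E\big[\varphi(Z^N_t)e^{\mathrm iS_N}\big]-\E\big[\varphi(Z^N_{t'})e^{-\sigma_f^2(Z^N_{t'})/2}\big]\Big|
\le4\limsup_{N\to\infty}\PP(\tau\le t).
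\]
By \eqref{cc}, the right-hand side tends to $0$ as $L\to\infty$. Since $Z^N_{t'}\Rightarrow Z_t$ and $\sigma_f^2$ is continuous,
\[
\E[\varphi(Z^N_t)e^{\mathrm iS_N}]\to\E\big[\varphi(Z_t)e^{-\sigma_f^2(Z_t)/2}\big].
\]
Applying this to all real multiples of $f$ gives convergence of the joint characteristic functions, which proves the theorem.
\end{proof}

\end{document}
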